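\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\Re}{\mathrm{Re\,}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Least-squares estimates for analytic capacity]{A short proof of the least-squares estimates for analytic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Younsi and Ransford expressed the analytic capacity of a compact set with smooth or piecewise-analytic boundary as the minimum of one quadratic functional and the maximum of another, and showed that the resulting least-squares bounds converge. We give a short proof that does not use the theorems of Ahlfors and Garabedian. The bounded holomorphic function that is needed arises as a quotient of two solutions of a linear $\dbar$-system, and its bound comes from Liouville's theorem. We also give a computer-free proof of their monotonicity theorem for two disks.
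\end{abstract}

\maketitle

\section{Introduction}

For a compact set $K\subseteq\CC$, write $\Omega:=\CC_\infty\setminus K$ for its complement in the Riemann sphere. Ahlfors \cite{AHL} attached to $K$ its \textit{analytic capacity}
$$
\gamma(K):=\sup\{|f'(\infty)|: f\in H^\infty(\Omega),\ \|f\|_\infty\le1\},
$$
where $f'(\infty):=\lim_{z\to\infty}z(f(z)-f(\infty))$.

Younsi and Ransford \cite{YR} made this quantity computable. For $K$ bounded by finitely many $C^\infty$ or piecewise-analytic curves, they proved that
\begin{align*}
\gamma(K)&=\min_{g(\infty)=1}\ \frac1{2\pi}\int_{\partial\Omega}|g|^2|dz|\\
&=\max_{h(\infty)=0}\Bigl(2\Re h'(\infty)-\frac1{2\pi}\int_{\partial\Omega}|h|^2|dz|\Bigr),
\end{align*}
where $g,h$ range over a suitable class of holomorphic functions in $\Omega$. They also identified the extremal functions, and showed that rational functions with prescribed poles approach both extrema \cite[Theorems 3.2 and 4.5, Section 5.2]{YR}. Their motivation was the subadditivity problem for $\gamma$, a solution of which has just been given by Sarkar \cite{SAR}.

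For analytic boundaries, the first formula is due to Garabedian \cite{GARA}; see Havinson \cite{HAV} for more general domains. The proof in \cite{YR} starts from the theorems of Ahlfors and Garabedian and transports them by conformal maps, once for each type of boundary. The accounts in \cite[Section 3]{YOU} and \cite[Section 2]{ZHO} also take Garabedian's theorem as given. That theorem holds the real difficulty. It is easy to produce two holomorphic functions of equal modulus on $\partial\Omega$ whose quotient ought to be extremal for $\gamma(K)$, but one must show that the quotient has no poles. The standard proofs \cite{BELL,GAR} first establish regularity up to the boundary and then count zeros by the argument principle.

Our aim is to bypass this step. We replace the boundary by a weight $u\ge0$ in the plane and solve the system
$$
\dbar Q=u\overline P,\qquad \dbar P=u\overline Q,\qquad Q(\infty)=1,\quad P(\infty)=0.
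$$
Liouville's theorem forces $|P|<|Q|$ everywhere, so $P/Q$ is a competitor in the definition of analytic capacity. This has the following advantages.
\begin{itemize}
\item No zeros are counted, and nothing needs to be known in advance about the boundary behavior of extremal functions.
\item There is no passage to a domain with analytic boundary. One argument covers all piecewise-$C^2$ boundaries, and thus both cases of \cite{YR}.
\end{itemize}

The ingredients have their own history. The system is the one attached to the defocusing Davey--Stewartson~II equation, at spectral parameter zero, where it is customary to work with $Q\pm P$; see \cite{NRT}. Lemma~\ref{liouville} is the similarity principle of Bers and Vekua \cite{VEK}. Astala and P\"aiv\"arinta \cite{AP} used that principle in a similar way to control a quotient of solutions of two Beltrami equations. The number $P'(\infty)$ is a continuous analogue of Melnikov's discrete analytic capacity \cite{MEL}. The Hilbert-space argument of Section~\ref{sec4} is the usual construction of the Szeg\H o and Garabedian kernels \cite{BELL}. What we have not seen before is the use of the system to prove the duality.

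Section~\ref{sec2} lists the textbook facts that we assume. Section~\ref{sec3} contains the new argument. In Section~\ref{sec4} we deduce the two formulas and describe their extremal functions, and in Section~\ref{sec5} we obtain the convergence of the bounds. Section~\ref{sec6}, which is independent of the others, treats the case of two disks.

Except where an arbitrary compact set $X$ appears, we assume that $\Omega$ is a domain whose boundary $\Gamma$ consists of disjoint Jordan curves $\Gamma_1,\dots,\Gamma_n$, each a finite union of regular $C^2$ arcs. A \textit{corner} is a point at which $\Gamma$ fails to be a regular $C^2$ curve. The curves are oriented counterclockwise and $N$ is the unit normal pointing into $\Omega$, so that $d\zeta=iN|d\zeta|$. We put
$$
\langle g,h\rangle:=\frac1{2\pi}\int_\Gamma g\overline h\,|d\zeta|,\qquad \|g\|^2:=\langle g,g\rangle.
$$
We fix a point $a_j$ in the interior $D_j$ of each $\Gamma_j$, and let $\mathcal R$ be the span of the functions $(z-a_j)^{-k}$, where $1\le j\le n$ and $k\ge1$. Finally, $A(\Omega)$ consists of the continuous functions on $\overline\Omega$ that are holomorphic in $\Omega$, and $dA$ is area measure.

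\section{Preliminaries}
\label{sec2}

\subsection{Analytic capacity}
We need two consequences of Montel's theorem; see \cite{GAR}. First, if $K_\epsilon$ is the closed $\epsilon$-neighborhood of $K$, then $\gamma(K_\epsilon)\to\gamma(K)$ as $\epsilon\to0$. Second, there is a holomorphic $f$ in $\Omega$ with $|f|\le1$, $f(\infty)=0$ and $f'(\infty)=\gamma(K)$, called the \textit{Ahlfors function}. No other property of $f$ will be used.

\subsection{The Cauchy transform}
Let $\mathcal B$ be the class of continuous functions $F:\CC_\infty\to\CC$ whose distributional derivative $\dbar F$ is a bounded function with compact support in $\CC$. Mollification shows that $\mathcal B$ is closed under products and exponentials, and that the product and chain rules hold for these operations. If $\phi$ is bounded, measurable and compactly supported, then
$$
\mathcal C\phi(z):=\frac1\pi\int\frac{\phi(\zeta)}{z-\zeta}\,dA(\zeta)
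$$
belongs to $\mathcal B$, vanishes at $\infty$ and satisfies $\dbar\,\mathcal C\phi=\phi$. By Weyl's lemma and Liouville's theorem, every $F\in\mathcal B$ satisfies $F=F(\infty)+\mathcal C(\dbar F)$. In particular,
\begin{equation}
\label{deriv}
F'(\infty)=\frac1\pi\int\dbar F\,dA.
\end{equation}

\subsection{Smirnov classes}
The \textit{Smirnov class} $E^p(\Omega)$ consists of the holomorphic functions $h$ for which $\int_{\partial\Omega_m}|h|^p|dz|$ stays bounded along some exhaustion of $\Omega$ by domains $\Omega_m$ with rectifiable boundaries. The following facts are standard \cite[Chapter 10]{DUR}. The class $E^2(\Omega)$ is a vector space, stable under multiplication by $H^\infty(\Omega)$. It contains $H^\infty(\Omega)$, as well as the class $E^2$ of the exterior of each $\Gamma_j$. Every $h\in E^2(\Omega)$ has nontangential boundary values in $L^2(\Gamma)$, again denoted by $h$, and Cauchy's formula holds:
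\begin{equation}
\label{cauchy}
\frac1{2\pi i}\int_\Gamma\frac{h(\zeta)}{z-\zeta}\,d\zeta=
\begin{cases}
h(z)-h(\infty)&(z\in\Omega),\\
-h(\infty)&(z\in D_1\cup\dots\cup D_n).
\end{cases}
\end{equation}
We set $E^2_0(\Omega):=\{h\in E^2(\Omega):h(\infty)=0\}$.

Like \cite{YR}, we also rely on Smirnov's approximation theorem for a single curve.

\begin{theorem}[Smirnov]
\label{smirnov}
Let $D$ be a bounded Jordan domain with piecewise-$C^2$ boundary. Suppose that $v\in L^2(\partial D)$ and that $\int_{\partial D}v(z)z^k\,dz=0$ for all $k\ge0$. Then $v$ is the boundary function of an element of $E^2(D)$, and is a limit of polynomials in $L^2(\partial D)$.
\end{theorem}

\begin{proof}
By \cite[Theorem 10.4]{DUR}, $v$ is the boundary function of an element of $E^1(D)$. As $D$ is a Smirnov domain \cite[Chapter 7]{POM} and $v\in L^2$, this element lies in $E^2(D)$ (cf.\ \cite[Theorem 2.11]{DUR}). The polynomials are dense in $E^2(D)$ by \cite[Theorem 10.6]{DUR}.
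\end{proof}

\section{Lower estimates for analytic capacity}
\label{sec3}

\subsection{Construction of a bounded function}
We begin with the similarity principle.

\begin{lemma}
\label{liouville}
Let $W\in\mathcal B$, and suppose that $|\dbar W|\le M|W|$ a.e.\ for some constant $M$. Then either $W\equiv0$ or $W$ has no zeros in $\CC_\infty$.
\end{lemma}

\begin{proof}
Put $\phi:=\dbar W/W$ where $W\ne0$, and $\phi:=0$ elsewhere. Then $\phi$ is bounded with compact support, and $\dbar(We^{-\mathcal C\phi})=0$. Hence $W=W(\infty)e^{\mathcal C\phi}$.
\end{proof}

\begin{lemma}
\label{system}
Let $u\ge0$ be a bounded measurable function that vanishes outside a compact set $X$. Then there exist $P,Q\in\mathcal B$ such that
\begin{equation}
\label{dirac}
\dbar Q=u\overline P,\qquad \dbar P=u\overline Q,\qquad Q(\infty)=1,\quad P(\infty)=0,
\end{equation}
and they satisfy
\begin{equation}
\label{energy}
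\frac1\pi\int u\,(|P|^2+|Q|^2)\,dA\le\gamma(X).
\end{equation}
\end{lemma}

\begin{proof}
Define an antilinear operator on $C(\CC_\infty)$ by $TF:=\mathcal C(u\overline F)$. It is compact by the Arzel\`a--Ascoli theorem, because $z\mapsto1/(z-\cdot)$ is a continuous map from $\CC_\infty$ to $L^1(X,dA)$. If $F=\pm TF$, then $|\dbar F|=u|F|$ and $F(\infty)=0$, so $F=0$ by Lemma~\ref{liouville}. Thus the linear operator $I-T^2=(I-T)(I+T)$ is injective. By the Fredholm alternative, there is $Q$ with $Q=1+T^2Q$. Setting $P:=TQ$ gives \eqref{dirac}.

Let $|c|=1$ and $W:=Q+cP$. Then $\dbar W=cu\overline W$ and $W(\infty)=1$, so $W$ has no zeros, again by Lemma~\ref{liouville}. Since $c$ is arbitrary, $|P|$ and $|Q|$ are nowhere equal. Comparing them at $\infty$, we get $|P|<|Q|$ on $\CC_\infty$.

Therefore $P/Q$ is holomorphic outside $X$ and bounded by $1$. By \eqref{deriv},
\[
\gamma(X)\ge|(P/Q)'(\infty)|=|(PQ)'(\infty)|=\frac1\pi\int u\,(|P|^2+|Q|^2)\,dA.\qedhere
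\]
\end{proof}

\subsection{Proof of the lower estimates}
A suitable choice of $u$ now gives an estimate valid for every compact set.

\begin{theorem}
\label{area}
If $H\in\mathcal B$ is holomorphic outside a compact set $X$ and $H(\infty)=0$, then
$$
2|H'(\infty)|-\frac2\pi\int|H|\,|\dbar H|\,dA\le\gamma(X).
$$
\end{theorem}

\begin{proof}
Let $\delta>0$, and apply Lemma~\ref{system} with $u:=|\dbar H|/(|H|+\delta)$. Then
\begin{align*}
2|\dbar(QH)|=2|Q\,\dbar H+u\overline PH|
&\le2u\,(|Q|+|P|)(|H|+\delta)\\
&\le u\,(|P|^2+|Q|^2)+2(|H|+\delta)|\dbar H|.
\end{align*}
Since $(QH)'(\infty)=H'(\infty)$, it remains to integrate, use \eqref{deriv} and \eqref{energy}, and let $\delta\to0$.
\end{proof}

Concentrating $\dbar H$ near $\Gamma$ turns the area integral into a boundary integral.

\begin{proposition}
\label{lower}
If $h\in\mathcal R$, then $2\Re h'(\infty)-\|h\|^2\le\gamma(K)$.
\end{proposition}

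\begin{proof}
Let $\rho(z):=\dist(z,K)$ and $\epsilon>0$. Put $H:=h\min(\rho/\epsilon,1)$ on $\Omega$ and $H:=0$ on $K$. This function is Lipschitz and equals $h$ outside $K_\epsilon$. As $|\dbar\rho|\le1/2$ a.e., Theorem~\ref{area} gives
$$
2\Re h'(\infty)-\frac1\pi\int_{0<\rho<\epsilon}|h|^2\frac{\rho}{\epsilon^2}\,dA\le\gamma(K_\epsilon).
$$
The points within distance $\epsilon$ of a corner contribute $O(\epsilon)$ to the integral. Every other point $z$ with $0<\rho(z)<\epsilon$ has the form $\zeta+tN(\zeta)$, where $\zeta\in\Gamma$ and $t=\rho(z)$. The map $(\zeta,t)\mapsto\zeta+tN(\zeta)$ has Jacobian $1+O(\epsilon)$. The subtracted term is therefore at most
$$
\frac{1+O(\epsilon)}\pi\int_\Gamma\int_0^\epsilon|h(\zeta+tN(\zeta))|^2\,\frac{t\,dt}{\epsilon^2}\,|d\zeta|+O(\epsilon).
$$
As $\epsilon\to0$, this tends to $\|h\|^2$, while $\gamma(K_\epsilon)\to\gamma(K)$.
\end{proof}

\section{Estimates for analytic capacity in the case of piecewise-$C^2$ boundary}
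\label{sec4}

\subsection{Rational approximation}
We first pass from one curve to several in Theorem~\ref{smirnov}. As in \cite[Section 5.2]{YR}, this is done by splitting a function into its Cauchy integrals over the separate curves.

\begin{lemma}
\label{dense}
For $v\in L^2(\Gamma)$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $v$ is the boundary function of an element of $E_0^2(\Omega)$;
\item $v$ lies in the $L^2(\Gamma)$-closure of $\mathcal R$;
\item $\int_\Gamma vr\,d\zeta=0$ for all $r\in\mathcal R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{cauchy} at the points $a_j$ shows that (i) implies (iii). In particular (iii) holds for $v\in\mathcal R$, so (ii) implies (iii) as well.

Assume (iii), and put
$$
v_j(z):=\frac1{2\pi i}\int_{\Gamma_j}\frac{v(\zeta)}{z-\zeta}\,d\zeta\qquad(z\notin\Gamma_j).
$$
Then $\sum_kv_k$ vanishes to infinite order at $a_j$, hence throughout $D_j$. On $\Gamma_j$, let $w_j:=v-\sum_{k\ne j}v_k$. The functions $v_k$ with $k\ne j$ are holomorphic near $\overline{D_j}$. So the Cauchy integral of $w_j$ over $\Gamma_j$ equals $v_j$ outside $\Gamma_j$, and equals $\sum_kv_k=0$ inside.

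Consequently, in the variable $t=1/(z-a_j)$, the function $w_j/t$ satisfies the hypothesis of Theorem~\ref{smirnov}. Thus $v_j$ belongs to the class $E^2$ of the exterior of $\Gamma_j$, with boundary function $w_j$, and $w_j$ is a limit in $L^2(\Gamma_j)$ of polynomials in $1/(z-a_j)$ without constant term. By Cauchy's formula, these converge to $v_j$ uniformly on the other curves. Summing over $j$ gives both (i) and (ii).
\end{proof}

\subsection{Proof of the estimates}
We come to the main theorem.

\begin{theorem}
\label{main}
Let $K$ be a compact set whose complement $\Omega$ is a finitely connected domain with piecewise-$C^2$ boundary, and let $f$ be its Ahlfors function. Then
\begin{align}
\gamma(K)&=\min\{\|g\|^2: g\in E^2(\Omega),\ g(\infty)=1\},\label{min}\\
\gamma(K)&=\max\{2\Re h'(\infty)-\|h\|^2: h\in E^2(\Omega),\ h(\infty)=0\}.\label{max}
\end{align}
The minimum is attained by exactly one function $q$, and the maximum by $fq$ alone.
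\end{theorem}

\begin{proof}
By Lemma~\ref{dense}, $E_0^2(\Omega)$ is a closed subspace of $L^2(\Gamma)$. Let $q$ be the element of least norm in $1+E_0^2(\Omega)$, so that $q\perp E_0^2(\Omega)$. Put
$$
p:=\overline{qN},\qquad\lambda:=\|q\|^2=\|p\|^2.
$$
For $r\in\mathcal R$ we have $\int_\Gamma pr\,d\zeta=2\pi i\langle r,q\rangle=0$, so $p\in E_0^2(\Omega)$ by Lemma~\ref{dense}. The same lemma shows that $\int_\Gamma(q-1)h\,d\zeta=0$ for all $h\in E_0^2(\Omega)$. Together with \eqref{cauchy}, this gives
\begin{equation}
\label{repr}
\langle h,p\rangle=\frac1{2\pi i}\int_\Gamma qh\,d\zeta=\frac1{2\pi i}\int_\Gamma h\,d\zeta=h'(\infty).
\end{equation}
Hence, for all $g\in1+E_0^2(\Omega)$ and $h\in E_0^2(\Omega)$,
\begin{equation}
\label{squares}
\|g\|^2=\lambda+\|g-q\|^2,\qquad 2\Re h'(\infty)-\|h\|^2=\lambda-\|h-p\|^2.
\end{equation}
It remains to prove that $\lambda=\gamma(K)$ and $p=fq$.

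Letting $h\to p$ through $\mathcal R$ in Proposition~\ref{lower}, we obtain $\lambda\le\gamma(K)$. Now take $h=fq$ in \eqref{squares}. Since $(fq)'(\infty)=\gamma(K)$ and $\|fq\|^2\le\lambda$, we get
$$
\lambda-\|fq-p\|^2\ge2\gamma(K)-\lambda\ge\lambda.
$$
Thus equality holds throughout, as required.
\end{proof}

\subsection{The Garabedian function}
To recover the full statements of \cite{YR}, we check that the extremal functions have the properties listed there. The proof of (i) uses the cancellation of singularities discovered by Kerzman and Stein \cite{KS}.

\begin{proposition}
\label{extremal}
Let $q$ and $f$ be as in Theorem~\ref{main}.
\begin{enumerate}[\rm(i)]
\item The functions $q$ and $fq$ extend continuously to every point of $\Gamma$ other than the corners. In particular, if $\Gamma$ is $C^2$, then $E^2(\Omega)$ may be replaced by $A(\Omega)$ in \eqref{min} and \eqref{max}.
\item The function $\psi:=q^2/(2\pi i)$ is the Garabedian function of $\Omega$: it belongs to $E^1(\Omega)$, and
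$$
\psi(\infty)=\frac1{2\pi i},\qquad\int_\Gamma|\psi|\,|d\zeta|=\gamma(K),\qquad\int_\Gamma F\psi\,d\zeta=F'(\infty)\quad(F\in A(\Omega)).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $g$ be either $q$ or $p=fq$. Then $\overline{gN}$ is the other one; denote its value at $\infty$ by $b$. Fix $\xi_0\in\Gamma$, not a corner. For $z\in\Omega$ near $\xi_0$, write $z=\xi+tN(\xi)$ with $\xi\in\Gamma$ a nearest point to $z$, and let $z^*:=\xi-tN(\xi)$, an interior point of $K$. Apply \eqref{cauchy} to $g$ at $z$ and to $\overline{gN}$ at $z^*$. Conjugating the second identity and adding $\overline{N(\xi)}$ times it to the first, we find
$$
g(z)-g(\infty)-b\overline{N(\xi)}=\frac1{2\pi}\int_\Gamma g(\zeta)\Bigl(\frac{N(\zeta)}{z-\zeta}+\frac{\overline{N(\xi)}}{\overline{z^*-\zeta}}\Bigr)|d\zeta|.
$$
For $\zeta$ near $\xi_0$, let $s$ be the signed arclength from $\xi$ to $\zeta$. Then $\zeta-\xi=isN(\xi)+O(s^2)$ and $N(\zeta)=N(\xi)+O(|s|)$. Over a common denominator, the kernel in parentheses has numerator
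$$
t\bigl(1-N(\zeta)\overline{N(\xi)}\bigr)+N(\zeta)\overline{(\xi-\zeta)}+\overline{N(\xi)}(\xi-\zeta)=O(t|s|+s^2),
$$
while $|z-\zeta|\,|z^*-\zeta|$ is comparable to $t^2+s^2$. So the kernel is uniformly bounded on $\Gamma$. It converges for almost every $\zeta$ as $z\to\xi_0$, and dominated convergence shows that $g(z)$ has a limit.

(ii) Only the last identity needs proof. For $F=1$, it reads $\langle q,p\rangle=0$, which holds because $p\in E_0^2(\Omega)$. If $F(\infty)=0$, it is \eqref{repr} with $h=Fq$.
\end{proof}

\begin{remark}
By the uniqueness in Theorem~\ref{main}, only one function with the properties in (ii) has a square root in $E^2(\Omega)$. Our $q$ is therefore the function so named in \cite{YR}.
\end{remark}

\section{Convergence of the method}
\label{sec5}

Let $V_1\subseteq V_2\subseteq\cdots$ be finite-dimensional subspaces of $E_0^2(\Omega)$. The least-squares method of \cite{YR} computes the numbers
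$$
U_m:=\min_{g\in V_m}\|1+g\|^2,\qquad L_m:=\max_{h\in V_m}\bigl(2\Re h'(\infty)-\|h\|^2\bigr).
$$

\begin{theorem}
\label{conv}
We have
$$
U_m=\gamma(K)+\dist(q-1,V_m)^2,\qquad L_m=\gamma(K)-\dist(fq,V_m)^2,
$$
the distances being taken in the norm $\|\cdot\|$. If the closure of $\bigcup_mV_m$ contains $\mathcal R$, then $U_m$ decreases to $\gamma(K)$ and $L_m$ increases to $\gamma(K)$.
\end{theorem}

\begin{proof}
The identities follow from \eqref{squares}, and both distances tend to zero by Lemma~\ref{dense}.
\end{proof}

This applies when $V_m$ is spanned by the functions $(z-a_j)^{-k}$ with $k\le m$. It still applies if one adjoins the singular functions used in \cite[Section 6.2]{YR} to accelerate convergence at corners.

\section{The case of two disks}
\label{sec6}

Younsi and Ransford conjectured that $\gamma(E\cup F)/(\gamma(E)+\gamma(F))$ decreases with $r$ whenever $E,F$ are finite unions of disks with fixed centers and common radius $r$, all the disks being disjoint. They settled the case of two disks \cite[Theorem 8.2]{YR}, by an argument based on ideas of Arias de Reyna that splits into two cases, one of them checked by computer. Starting from the same product formula, we give a direct proof.

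\begin{theorem}
Let $E,F$ be the closed disks of radius $r$ centered at $\pm c$, where $0<r<c$. Then $R:=\gamma(E\cup F)/(\gamma(E)+\gamma(F))$ is a strictly decreasing function of $r$.
\end{theorem}

\begin{proof}
Define $t>0$ by $\cosh(t/2)=c/r$. Murai's formula, in the form recorded in \cite[Section 6.1]{YR}, states that $\gamma(E\cup F)=r\sinh(t/2)\,\vartheta_2(e^{-t})^2$. By the product expansion of the theta-function $\vartheta_2$,
$$
R=(1-e^{-t})\prod_{k\ge1}\Bigl(\frac{1-e^{-4kt}}{1-e^{-(4k-2)t}}\Bigr)^2.
$$
We must show that this increases with $t$. Put $B(y):=y/(e^y-1)$ and $\Delta(y):=B(y-t)-2B(y)+B(y+t)$. Then
\begin{align*}
t\,\frac{d}{dt}\log R&=B(t)-2B(2t)+2B(4t)-2B(6t)+\cdots\\
&=\Delta(2t)-\Delta(4t)+\Delta(6t)-\cdots.
\end{align*}
Now
$$
B'''(y)=\frac{3\sinh y-y(2+\cosh y)}{8\sinh^4(y/2)}<0\qquad(y>0),
$$
since the numerator equals $-\sum_{k\ge2}(2k-2)y^{2k+1}/(2k+1)!$. Hence $\Delta(y)=\int_{-t}^t(t-|s|)B''(y+s)\,ds$ is strictly decreasing for $y>t$. It tends to $0$ at infinity, so the alternating series is positive.
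\end{proof}

\end{document}
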